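# The Thin-and-Refill Algorithm: Optimal Submodular Maximization from Comparisons of Feasible Solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximization of a monotone submodular function over a matroid when the only feedback is one bit telling which of two *feasible* solutions is better. No value is revealed, and no infeasible set may be shown to the oracle. The best ratio previously known in this model was the 1/2 of the greedy algorithm. We present the Thin-and-Refill Algorithm (TRA), which achieves 1 − 1/e − ε in polynomial time for every fixed ε > 0. The constant 1 − 1/e cannot be improved even with exact values of all sets.

The TRA keeps a single independent set and needs no rounding. It measures its progress against a greedy chain whose increments are overestimated from a short list. The same ratio follows for submodular welfare and for a knapsack constraint.

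## I. Introduction

In many design problems a user can say which of two proposals is better but cannot score either one. The user can also judge only proposals that could be carried out. An allocation that gives one item to two people, for example, has no outcome to compare. Cohen-Addad et al. [1] formalized this setting and asked which combinatorial problems can be solved by comparing feasible solutions. They treated linear objectives and noted that the question is also of interest for submodular ones. Fox and Woodruff [2] then minimized symmetric submodular functions by comparisons.

We consider monotone submodular maximization over a matroid. Fisher et al. [3] proved that the greedy algorithm achieves 1/2, and this algorithm only compares feasible sets. Buchbinder et al. [4] showed that a random order raises its ratio to 0.5096 on simple partition matroids. To our knowledge, these were the best guarantees available from feasible comparisons.

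With function values, the optimal ratio is 1 − 1/e. Calinescu et al. [5] attained it by the continuous greedy algorithm, and a better constant requires superpolynomially many queries [6], [7]. Continuous greedy samples sets from a fractional point, and these sets are usually infeasible. Filmus and Ward [8] attained the ratio while evaluating only independent sets; see also [9]. Ganz Rozenman et al. [10] attained it by a random swap process in which a sampling rate grows with time. All of these algorithms average numerical values.

The closest work is the recent preprint [11], which achieves 1 − 1/e − ε from comparisons of *arbitrary* sets. It produces a list of fractional points, rounds them, and selects the best by comparisons. Thus the optimal ratio was known when either numerical values or infeasible queries are allowed.

Our contribution has two parts. The first is an algorithm that needs neither. It is a batched relative of the swap process of [10], and like [11] it ends by selecting from a list. The second is an analysis showing that the process tolerates a crude measuring device, one that overestimates some gains by an unbounded factor. This settles the approximability of the problem in the model of [1].

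## II. The Feasible Comparison Problem

Let $\mathcal M$ be a matroid on a set $N$ of $n\ge2$ elements, given by an independence oracle. Let $f:2^N\to\mathbb R_{\ge0}$ be monotone and submodular, and write $f(B\mid A)=f(A\cup B)-f(A)$. The goal is to find an independent set whose value is close to the optimum OPT. Access to $f$ is limited as follows.

*Feasible Comparison Constraint (FCC).* A query consists of two independent sets $A,B$. The answer is one bit, which tells whether $f(A)\ge f(B)$.

The answers do not change when $f$ is scaled, so in the analysis we take $\mathrm{OPT}=1$. For a set $X$, let $X(t)$ be a random subset that keeps each element independently with probability $t$.

To *guess* an object means to run a separate branch for each of its possible values, with fresh randomness. Every branch ends with an independent set, and the best of these is found by comparisons. It is therefore enough that one branch does well.

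We fix $\varepsilon\le1/10$ with $1/\varepsilon$ an integer, and set
$$
C=8/\varepsilon,\qquad r=8/\varepsilon^4,\qquad \delta=\varepsilon^8,\qquad \eta=\varepsilon^{10},\qquad \mu=\varepsilon^{24}.
$$

## III. The Thin-and-Refill Algorithm

A small example shows the difficulty. Suppose that two contexts are equally likely. One element has marginal values $(1,0)$ in them, and another has $(x,x)$ with $0<x<1$. Comparisons within each context give the same answers for $x=0.1$ and for $x=0.9$, although the better element on average is different.

The TRA obtains the missing scale from a chain of sets that serves as a ruler. The ruler cannot resolve a single element, so elements are inserted in batches, which share one rounding error. We first review a reduction that makes all elements small.

### A. Review of Residual Random Greedy

Residual random greedy [12] finds a base of the contracted matroid with the largest sum of marginal values. It adds a uniformly random element of that base, contracts it, and repeats. Only the order of the marginal values in one context is needed, so the method obeys the FCC. Buchbinder et al. [13] used it to make the sum of marginal values over every base small. We combine this with partial enumeration.

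**Lemma 1.** With $n^{O(1/\mu)}$ branches, and with probability at least $1/2$, some branch obtains an independent set $G$ and a loopless restriction $\mathcal M'$ of $\mathcal M/G$ such that $g(X)=f(X\mid G)$ satisfies:

(a) $g(\{i\})\le\mu$ for every element $i$ of $\mathcal M'$;

(b) $\sum_{i\in X}g(\{i\})\le C$ for every independent set $X$ of $\mathcal M'$;

(c) $f(G)+\omega\ge1-4\varepsilon$, where $\omega$ is the maximum of $g$ over $\mathcal M'$.

*Proof:* See Appendix A.

From now on we work with $g$ and $\mathcal M'$, and $N$ denotes the ground set of $\mathcal M'$. A comparison of independent sets $A,B$ is carried out by comparing $G\cup A$ with $G\cup B$. Let $O$ be an optimal set, so that $g(O)=\omega\le1$.

For independent $X$, define $\Phi(X,t)=\mathbb E\,g(X(t))$. Parts (a) and (b), with the Efron–Stein inequality, give for $t\le t'$
$$
0\le\Phi(X,t')-\Phi(X,t)\le C(t'-t),\qquad \operatorname{Var}g(X(t))\le\mu C. \tag{1}
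$$
Hence $g(X(t))$ has standard deviation at most $\eta$. By Chebyshev's inequality, it differs from its mean by more than $\delta$ with probability at most $\beta:=\mu C/\delta^2=8\varepsilon^7$.

### B. The One-Bit Ruler

A non-increasing sequence can be overestimated from a short list. The construction is Birgé's decomposition of monotone densities [14].

**Lemma 2.** For rational $0<\eta\le1$, one can compute in time $(n/\eta)^{O(1/\eta)}$ a list of positive non-increasing sequences, each with sum at most 2, that has the following property. If $a_1\ge\dots\ge a_m\ge0$, $m\le n$ and $\sum a_j\le1$, then some member $\hat a$ satisfies $\hat a_j\ge a_j$ for all $j\le m$ and $\sum_{j\le m}(\hat a_j-a_j)\le\eta$.

*Proof:* Put $\zeta=\eta/4$. The *breakpoints* are the integers $\lceil(1+\zeta)^s\rceil\le n$, $s\ge0$. The *levels* are the numbers $(\zeta/n)(1+\zeta)^u$, $u\ge0$, up to the first one that is at least 1. List all non-increasing sequences of $n$ levels that change only at breakpoints and have sum at most 2. There are $2^{O(\zeta^{-1}\log(n/\zeta))}$ candidates.

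Pad $a$ with zeros. Let $j^-$ be the last breakpoint not exceeding $j$, and let $\hat a_j$ be the least level that is at least $a_{j^-}$. Since $j^-\ge j/(1+\zeta)$, for every $y>0$ we have
$$|\{j:a_{j^-}>y\}|\le(1+\zeta)\,|\{j:a_j>y\}|.$$
Integrating over $y$ gives $\sum a_{j^-}\le(1+\zeta)\sum a_j$. Therefore $\sum\hat a_j\le(1+\zeta)^2\sum a_j+\zeta\le\sum a_j+\eta$. ∎

Let $A_0$ be independent, let $F\subseteq N$ be nonempty, and put $\sigma=\max_{i\in F}g(\{i\})$. Run the greedy algorithm from $A_0$, using only elements of $F$ and preserving independence, until no element can be added. This gives a chain $A_0\subset\dots\subset A_m$. Its increments $a_j=g(A_j)-g(A_{j-1})$ are non-increasing, are at most $\sigma$, and sum to at most 1.

Guess $\hat a$ from Lemma 2 and define the *ruler*
$$
h(A)=\sum_{j=1}^m\hat a_j\,\mathbf 1[g(A)\ge g(A_j)].
$$
For independent $A$, the value $h(A)\in[0,2]$ can be computed under the FCC. The function $h$ is monotone, though it need not be submodular. Write $L=g(A_0)$ and $U=g(A_m)$, and let $\operatorname{clip}(y)$ be the point of $[L,U]$ nearest to $y$.

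**Proposition 3.** If $\hat a$ is the member given by Lemma 2, then
$$
h(A')-h(A)\ge g(A')-g(A)-\sigma\quad\text{whenever } L\le g(A)\le g(A')\le U, \tag{2}
$$
$$
-\sigma\le h(A)-\big(\operatorname{clip}(g(A))-L\big)\le\eta\quad\text{for all }A. \tag{3}
$$

*Proof:* If $g(A)<L$, the middle term of (3) is zero. Otherwise let $i$ be the last index with $g(A_i)\le g(A)$. Then $h(A)-(g(A_i)-L)\in[0,\eta]$ and $\operatorname{clip}(g(A))-g(A_i)\in[0,\sigma]$, which proves (3). If $i'$ is the corresponding index for $A'$, then
$$h(A')-h(A)\ge g(A_{i'})-g(A_i)\ge g(A')-\sigma-g(A).$$
This proves (2). ∎

The error in (2) is paid once per batch. The overestimate in (3) is paid only once per ruler.

### C. The TRA

The state is an independent set $S$ and a rate $t$. A *phase* builds one ruler and raises $t$ by $\delta$ in several steps. Each step releases a random part of $S$ and refills the freed capacity so as to maximize $H(X,t)=\mathbb E\,h(X(t))$.

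Given the released set $K$, a pair $(D,Q)$ is *admissible* if $D\subseteq S\cap K$, both $D$ and $Q$ have at most $r$ elements, $Q$ is disjoint from $S\setminus D$, and $(S\setminus D)\cup Q$ is independent. The pair $(\emptyset,\emptyset)$ is always admissible.

**Algorithm 1:** $\mathrm{Phase}(S,t)$

1. Sort the elements by increasing $g(\{i\})$, and guess a nonempty prefix $F$.
2. Draw $A=S(t)$ and guess a prefix $A_0$ of $A$, in any fixed order. Build the ruler $h$ from $A_0$ and $F$.
3. Guess $J\in\{1,\dots,n\}$. Set $S_0=S$ and $t_j=t+j\delta/J$.
4. For $j=0,\dots,J-1$:
   - Draw $K_j=N(q_j)$, where $q_j=1-t_j/t_{j+1}$.
   - For each pair $(D,Q)$ admissible for $S_j$ and $K_j$, estimate $H((S_j\setminus D)\cup Q,\,t_{j+1})$ by sampling.
   - Set $S_{j+1}=(S_j\setminus D)\cup Q$ for the pair with the largest estimate.
5. Guess $j\in\{0,\dots,J\}$ and return $S_j$.

There are $n^{O(r)}$ admissible pairs and $0\le h\le2$. By Hoeffding's inequality, $\mathrm{poly}(n,1/\varepsilon)$ samples per pair ensure that the chosen pair is, in expectation, within $\eta/J$ of the best.

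**Algorithm 2:** The TRA

1. Apply Lemma 1 and set $S=\emptyset$. If no elements remain, output $G$.
2. For $t=\varepsilon,\ \varepsilon+\delta,\ \dots,\ 1-\varepsilon-\delta$, replace $S$ by $\mathrm{Phase}(S,t)$.
3. Output $G\cup S$.

Every queried set is a subset of an independent set that the algorithm has constructed. The FCC therefore holds in every branch, whether or not its guesses are right.

## IV. Algorithm Guarantee

The analysis rests on the following identity. Since $(1-q_j)t_{j+1}=t_j$,
$$
\mathbb E_{K_j}\,H(S_j\setminus K_j,\,t_{j+1})=H(S_j,t_j). \tag{4}
$$
This holds for *every* set function $h$. The ruler thus never has to measure a loss, and the one-sided bound (2) is enough. The next lemma shows that thinning makes room for a proportional share of any independent set.

**Lemma 4.** Let $S,T$ be independent, let $c\ge0$ be weights on $T$, and let $K=N(q)$. For each $K$ one can choose $Q\subseteq T$, disjoint from $S\setminus K$, such that $|Q|\le r$, the set $(S\setminus K)\cup Q$ is independent, and
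$$
\mathbb E\,c(Q)\ge q\,\big(1-q|T|/r\big)\,c(T).
$$
Without the limit on $|Q|$, one obtains $\mathbb E\,c(Q)\ge q\,c(T)$.

*Proof:* See Appendix B.

The ruler is built from the smallest elements. We choose them so that they are worth little to the optimum, yet still provide a long enough feasible chain.

**Proposition 5.** Let $S$ be independent, $\varepsilon\le t\le1-\varepsilon$, and $\Phi_0:=\Phi(S,t)<\omega-5\varepsilon$. There is a prefix $F$ for which $0<\sigma\le\mu$,
$$
\mathbb E\,g(O\cap F\mid S(t))\le\varepsilon+\mu,\qquad |O\setminus F|\le C/\sigma, \tag{5}
$$
and, with probability at least $\varepsilon^3/128$ over $A$, some prefix $A_0$ gives
$$
L\le\max(0,\Phi_0-3\delta),\qquad U\ge\Phi_0+(C+3)\delta. \tag{6}
$$

*Proof:* See Appendix B.

With such a ruler, a phase makes the same progress as a step of continuous greedy.

**Theorem 6.** Let $S$ be independent and $\varepsilon\le t\le1-\varepsilon$. With probability at least $\varepsilon^4\delta/512$, some branch of $\mathrm{Phase}(S,t)$ returns a set $S^+$ with
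$$
\Phi(S^+,t+\delta)\ge\Phi(S,t)+\delta\,\max\big(0,\ \omega-\Phi(S,t)-5\varepsilon\big).
$$

*Proof:* See Appendix C.

The main result follows by iterating this bound.

**Theorem 7.** For every matroid and every monotone submodular $f\ge0$, independent repetitions of the TRA find, with probability at least $2/3$, an independent set of value at least
$$(1-1/e-9\varepsilon)\,\mathrm{OPT}.$$
Only independent sets are compared. The running time, including all oracle calls, is $n^{O(\varepsilon^{-24})}$.

*Proof:* There are $(1-2\varepsilon)/\delta$ phases. By Lemma 1 and Theorem 6, with probability at least $\frac12(\varepsilon^4\delta/512)^{1/\delta}$ some branch succeeds in the reduction and in every phase. Along this branch, each phase multiplies the positive part of $\omega-5\varepsilon-\Phi$ by at most $1-\delta$. At the end,
$$
g(S)\ge\Phi(S,1-\varepsilon)\ge\omega-5\varepsilon-e^{-(1-2\varepsilon)}\omega\ge(1-1/e)\,\omega-6\varepsilon.
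$$
Lemma 1(c) now gives $f(G\cup S)\ge(1-1/e)(1-4\varepsilon)-6\varepsilon\ge1-1/e-9\varepsilon$.

A total of $2^{O(\delta^{-1}\log(1/\varepsilon))}$ repetitions raises the success probability to $2/3$. The reduction has $n^{O(1/\mu)}$ branches. Each phase has $(n/\eta)^{O(1/\eta)}$ branches and takes time $n^{O(r)}$ in each. Multiplying gives the stated bound. ∎

A comparison can be simulated by two value queries, so by [6], [7] the constant $1-1/e$ is optimal. Two other standard problems reduce to Theorem 7.

**Corollary 8.** For agents with monotone submodular valuations, and for every fixed $\varepsilon>0$, comparisons of the total welfare of partial allocations give a $(1-1/e-\varepsilon)$-approximation in randomized polynomial time.

*Proof:* The partial allocations are the independent sets of a partition matroid on item–agent pairs, and welfare is monotone and submodular on these pairs. ∎

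**Corollary 9.** The same ratio holds under a knapsack constraint with known costs, using only comparisons of sets that fit the budget.

*Proof:* See Appendix D.

Finally, infeasible queries cannot be removed from every problem. If only *bases* count as feasible, the barrier at 1/2 is real. The following observation is a discrete analogue of a lower bound of Hassani et al. [15]. We include it only to delimit Theorem 7.

**Proposition 10.** For every fixed $\theta\in(0,1/2)$, an algorithm that queries only bases needs $2^{\Omega(n)}$ queries to exceed the ratio $1/(2-2\theta)$ with constant probability on partition matroids. This holds even if it receives values.

*Proof:* See Appendix D.

## V. Summary and Future Research

One-bit comparisons of feasible solutions give the optimal ratio $1-1/e$, up to any fixed $\varepsilon$, for monotone submodular maximization over a matroid. The same holds for welfare maximization and for a knapsack constraint.

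The result concerns approximability, and the exponent in the running time is far too large for practical use. We do not know whether time polynomial in $n$ and $1/\varepsilon$ is possible, or whether the ratio $1-1/e$ can be attained exactly. Non-monotone objectives also remain open under the FCC, because there the ruler would have to measure losses as well as gains.

## Appendix A: Proof of Lemma 1

Let $O^*$ be optimal for $f$ and put $\ell=1/\mu$. If $|O^*|\le\ell$, guess it and discard all other elements.

Otherwise, order $O^*$ greedily as $o_1,o_2,\dots$ and guess $o_1,\dots,o_{\ell+1}$. Put $G_0=\{o_1,\dots,o_\ell\}$. Keep only those $i\notin G_0$ for which $G_0+i$ is independent and $f(G_0+i)\le f(G_0+o_{\ell+1})$. All of $O^*\setminus G_0$ is kept. Greedy increments are non-increasing, so $f(o_{\ell+1}\mid G_0)\le1/\ell$. This gives (a), which further contractions preserve.

Let $k$ be the rank of the remaining matroid. Run $s=\lfloor\varepsilon k\rfloor$ steps of residual random greedy, obtaining $G_0\subset\dots\subset G_s=G$, and delete the loops. Let $W_j$ be the base of largest marginal weight after $j$ steps, and let $w_j$ be its weight.

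The sequence $w_j$ is non-increasing, and the expected gain of the next step is at least $w_j/k$. The total gain is at most 1. Hence, if $s\ge1$,
$$\mathbb E\,w_s\le k/s\le2/\varepsilon.$$
If $s=0$, then $w_0\le k\mu\le2/\varepsilon$.

Extend $O^*\setminus G_0$ to a base $O_0$. Given a base $O_j$ after $j$ steps, Brualdi's theorem [16] gives a bijection $\pi:W_j\to O_j$ such that $O_j-\pi(e)+e$ is a base for each $e\in W_j$. When $e$ is chosen, set $O_{j+1}=O_j-\pi(e)$. The removed element is uniform in $O_j$, so each element of $O_0$ survives with probability at least $1-\varepsilon$. Submodularity and monotonicity give $\mathbb E\,f(G\cup O_s)\ge1-\varepsilon$.

Since $f(G\cup O_s)\le1$, Markov's inequality shows that each of the events $f(G\cup O_s)<1-4\varepsilon$ and $w_s>8/\varepsilon$ has probability at most $1/4$. Outside them, (b) and (c) hold. ∎

## Appendix B: Proofs of Lemma 4 and Proposition 5

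*Proof of Lemma 4.* For fixed $K$, the allowed sets $Q$ are the independent sets of a matroid on $T$. Let $\rho_K$ be its rank function. The largest weight of an allowed set is
$$\int_0^\infty\rho_K(\{o:c_o>\lambda\})\,d\lambda.$$
It therefore suffices to show that $\mathbb E\rho_K(X)\ge q|X|(1-q|X|/r)$ for every $X\subseteq T$.

Extend $X$ to a maximal independent subset $I$ of $S\cup X$, and put $S'=S\setminus(I\setminus X)$. Since $|I|\ge|S|$, we have $|S'|\le|X|$. The set $((S\setminus S')\setminus K)\cup X$ is independent and has $|S\setminus K|-|S'\setminus K|+|X|$ elements. So $S\setminus K$ can be augmented by at least
$$
|X|-|S'\setminus K|=(|X|-|S'|)+|S'\cap K|
$$
elements of $X$. This number stochastically dominates $B\sim\mathrm{Bin}(|X|,q)$. Finally, $\min(B,r)\ge B-B(B-1)/r$, and taking expectations gives the claim. Without the size limit, use $\mathbb EB=q|X|$. ∎

We use the following consequence of submodularity twice. Fix an order on a set $T$, and let $T_{<o}$ be the predecessors of $o$. For $A\subseteq A^+$ and $Z\subseteq T$,
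$$
g(Z\mid A)\ge\sum_{o\in Z}g(o\mid A^+\cup T_{<o}),\qquad
\sum_{o\in T}g(o\mid A^+\cup T_{<o})=g(T\mid A^+). \tag{7}
$$

*Proof of Proposition 5.* The quantity $\mathbb E\,g(O\cap F\mid S(t))$ is zero for $F=\emptyset$, and it is at least $\omega-\Phi_0>\varepsilon$ for $F=N$. It rises by at most $\mu$ when one element joins $F$. Take the shortest prefix for which it is at least $\varepsilon$. Then $\sigma>0$. Every element outside $F$ has $g(\{i\})\ge\sigma$, so Lemma 1(b) completes (5).

Put $t^*=t+\varepsilon/(2C)\le1$ and $q=1-t/t^*\ge\varepsilon/(2C)$. Generate $A$ as $A^+\setminus K$, where $A^+=S(t^*)$ and $K=N(q)$ are independent. Since $\mathbb E\,g((O\cap F)\cup S(t))$ is non-decreasing in $t$, (1) gives
$$
\mathbb E\,g(O\cap F\mid A^+)\ge\varepsilon-C(t^*-t)=\varepsilon/2.
$$

Let $Y$ be the maximum of $g(Z\mid A)$ over the sets $Z\subseteq F$ for which $A\cup Z$ is independent. Condition on $A^+$ and apply Lemma 4, without a size limit, to $A^+$ and $T=O\cap F$ with the weights in (7). This gives $\mathbb EY\ge q\varepsilon/2\ge\varepsilon^3/32$. As $Y\le1$, the event $Y\ge\varepsilon^3/64$ has probability at least $\varepsilon^3/64$. Since $\beta\le\varepsilon^3/128$, with probability at least $\varepsilon^3/128$ we have both
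$$Y\ge\varepsilon^3/64\qquad\text{and}\qquad g(A)\ge\Phi_0-\delta.$$

In this event, let $A_0$ be the longest prefix of $A$ with $g(A_0)\le\max(0,\Phi_0-3\delta)$. By Lemma 1(a), $L\ge\Phi_0-3\delta-\mu\ge\Phi_0-4\delta$. The set $Z$ attaining $Y$ also extends $A_0$, and $g(Z\mid A_0)\ge Y$. Greedy gains at least half of the best extension [3]. Hence
$$
U\ge\Phi_0-4\delta+\varepsilon^3/128\ge\Phi_0+(C+3)\delta,
$$
where we used $(C+7)\delta\le9\varepsilon^7\le\varepsilon^3/128$. ∎

## Appendix C: Proof of Theorem 6

Put $\Phi_0=\Phi(S,t)$ and $\Delta=\delta(\omega-\Phi_0-5\varepsilon)\le\delta$. If $\Delta\le0$, the output $S_0$ suffices. Otherwise choose $F$, $A_0$ and $\hat a$ as in Propositions 3 and 5, and condition on (6).

Put $T=O\setminus F$ and $J=\max(1,\lceil\delta|T|/(\varepsilon^2r)\rceil)\le n$. Since $t_{j+1}\ge\varepsilon$ and $|T|\sigma\le C$,
$$
q_jt_{j+1}=\delta/J,\qquad q_j|T|/r\le\varepsilon,\qquad J\sigma\le\varepsilon\delta+\mu. \tag{8}
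$$

Write $\Phi_j=\Phi(S_j,t_j)$ and $H_j=H(S_j,t_j)$. Let $p$ be the probability that $\Phi_j\ge\Phi_0+\Delta$ for some $j$. Such an $S_j$ is a suitable output, by (1). It therefore suffices to prove $p\ge\varepsilon\delta/4$. We do so by bounding $\mathbb E[H_J-H_0]$ from both sides.

**The surviving elements.** The set $V_j=S\setminus(K_0\cup\dots\cup K_{j-1})$ is contained in $S_j$. Over all the randomness, $V_j(t_j)$ has the distribution of $S(t)$. This has two consequences.

First, $\Phi_j\ge\Phi(V_j,t_j)$. The right side is a conditional expectation of $g(V_j(t_j))$, so it has mean $\Phi_0$ and variance at most $\mu C$. Call step $j$ *regular* if $|\Phi_j-\Phi_0|\le\delta$. Then
$$
\Pr[\text{step }j\text{ is not regular}]\le\beta+p. \tag{9}
$$

Second, let $\gamma_j=\mathbb E[g(O\cap F\mid S_j(t_{j+1}))\mid S_j]$. Submodularity and (5) give
$$
\mathbb E\gamma_j\le\varepsilon+\mu. \tag{10}
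$$

**One step.** Condition on the history before step $j$, and abbreviate $t'=t_{j+1}$ and $K=K_j$. The empty pair is admissible, and $H(S_j,t')\ge H_j$. So every step has $\mathbb E[H_{j+1}-H_j]\ge-\eta/J$.

Now suppose that the step is regular. Let $A^+=S_j(t')$ and define, for $o\in T$,
$$
c_o=\mathbb E\,g(o\mid A^+\cup T_{<o}),\qquad c'_o=\max\big(0,\ c_o-\beta g(\{o\})\big).
$$
These weights do not depend on $K$. We have $g(T\mid A^+)\ge\omega-g(A^+)-g(O\cap F\mid A^+)$. Hence, by (1), (7) and Lemma 1(b),
$$
c'(T)\ge x_j:=\omega-\Phi_0-(C+1)\delta-\gamma_j-\beta C. \tag{11}
$$

Choose $Q=Q(K)$ by Lemma 4 for the weights $c'$, omitting elements of weight zero. Extend $(S_j\setminus K)\cup Q$ to a maximal independent subset $I$ of $S_j\cup Q$, and put $D=S_j\setminus(I\setminus Q)$. Then $D\subseteq S_j\cap K$, $|D|\le|Q|$, and $I=(S_j\setminus D)\cup Q$. Thus $(D,Q)$ is admissible.

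Fix $K$. Let $B=A^+\setminus D$, and let $B'=B\cup Q(t')$, where $Q(t')$ is drawn independently of $A^+$. Since $r\mu\le\delta$, the mean of $g(B)$ lies in $[\Phi_0-2\delta,\ \Phi_0+(C+1)\delta]$.

Let $\mathcal E$ be the event that $g(B)$ is within $\delta$ of its mean. It has probability at least $1-\beta$ and is independent of $Q(t')$. On $\mathcal E$, (6) and $g(B')\le g(B)+r\mu$ imply $L\le g(B)\le g(B')\le U$, so (2) applies. Off $\mathcal E$ we still have $h(B')\ge h(B)$. Each term of (7) lies in $[0,g(\{o\})]$, and therefore
$$
\mathbb E[h(B')-h(B)]\ \ge\ t'\sum_{o\in Q}\mathbb E\big[\mathbf 1_{\mathcal E}\,g(o\mid A^+\cup T_{<o})\big]-\sigma\ \ge\ t'c'(Q)-\sigma.
$$
Since $h$ is monotone and $D\subseteq K$, it follows that
$$H(I,t')\ge H(S_j\setminus K,t')+t'c'(Q)-\sigma.$$

Average over $K$, using (4), Lemma 4, (8) and (11). In a regular step we obtain
$$
\mathbb E[H_{j+1}-H_j]\ge\frac{\delta}{J}(1-\varepsilon)\,x_j-\sigma-\frac\eta J. \tag{12}
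$$

**The lower bound.** Note that $x_j\le1$. So a regular step contributes at least $(\delta/J)(x_j-\varepsilon)-\sigma-\eta/J$, and any other step contributes at least this amount minus $\delta/J$. Summing over $j$, and using (8), (9) and (10),
$$
\mathbb E[H_J-H_0]\ge\delta\big(\omega-\Phi_0-3\varepsilon-(C+1)(\delta+\beta)-\mu-p\big)-\mu-\eta.
$$
Our parameters satisfy $(C+1)(\delta+\beta)+\mu\le81\varepsilon^6+\mu\le\varepsilon$. Hence
$$
\mathbb E[H_J-H_0]\ge\Delta+\varepsilon\delta-p-\mu-\eta. \tag{13}
$$

**The upper bound.** The map clip is 1-Lipschitz, and the standard deviations in (1) are at most $\eta$. Also $L\le\Phi_0\le U$. So (3) gives
$$
H_0\ge\Phi_0-L-\sigma-\eta,\qquad H_J\le\operatorname{clip}(\Phi_J)-L+2\eta.
$$
The difference $\operatorname{clip}(\Phi_J)-\Phi_0$ is always at most 1. It is at most $\Delta$ outside an event of probability $p$. Therefore
$$
\mathbb E[H_J-H_0]\le\Delta+p+\mu+3\eta. \tag{14}
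$$

Comparing (13) and (14) gives $2p\ge\varepsilon\delta-4\eta-2\mu\ge\varepsilon\delta/2$. Multiplying $p\ge\varepsilon\delta/4$ by the probability in Proposition 5 proves the theorem. ∎

## Appendix D: Proofs of Corollary 9 and Proposition 10

*Proof of Corollary 9.* Let $O^*$ be optimal. Guess the set $G$ of its first $1/\varepsilon^2$ elements in greedy order, or all of $O^*$ if it is smaller. Each other element of $O^*$ has marginal value at most $\varepsilon^2$ over $G$. If no budget remains, add all elements of cost zero.

Otherwise scale the remaining budget to 1. List $O^*\setminus G$ as $o_1,\dots,o_m$ by non-increasing cost, and put $p_j=f(o_j\mid G\cup\{o_1,\dots,o_{j-1}\})\le\varepsilon^2$. Guess $m$. By Lemma 2 with accuracy $\varepsilon$, guess bounds $\hat a_j$ on these costs with $\sum_{j\le m}\hat a_j\le1+\varepsilon$.

If this sum is at most 1, put $D=\emptyset$. Otherwise lay segments of lengths $\hat a_j$ end to end, and cut $[0,1]$ into $1/\varepsilon$ windows of length $\varepsilon$. In some window, the segments lying wholly inside have total $p$-weight at most $\varepsilon$. At most two further segments overlap that window. Guess the interval $D$ of all indices whose segments overlap it. In both cases,
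$$\sum_{j\notin D}\hat a_j\le1,\qquad \sum_{j\in D}p_j\le2\varepsilon.$$

Call $X\subseteq N\setminus G$ independent if its elements can be assigned to distinct indices $j\notin D$, each element having cost at most its $\hat a_j$. This is a transversal matroid, and $G\cup X$ fits the budget for every independent $X$. The set $\{o_j:j\notin D\}$ is independent, and together with $G$ it has value at least $1-2\varepsilon$. Theorem 7, applied to $X\mapsto f(G\cup X)$, gives the ratio $1-1/e-11\varepsilon$. Rescaling $\varepsilon$ completes the proof. ∎

*Proof of Proposition 10.* Take $k$ parts of size $\lceil2/\theta\rceil$, each with capacity one, and let $O^*$ be a uniformly random base. For a set $A$, put $x=|A\cap O^*|/k$ and $y=|A\setminus O^*|/k$, and define
$$
f(A)=x+\tfrac12(1-x)\min(y,1)-\int_0^x\min(u,\theta)\,du.
$$
Both partial derivatives are nonnegative and non-increasing in $x$ and in $y$. So $f$ is monotone and submodular. Moreover $f(O^*)\ge1-\theta$, while every base with $x\le\theta$ has value exactly $1/2$.

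By Hoeffding's inequality, a fixed base has $x>\theta$ with probability at most $e^{-\theta^2k/2}$. Fix the algorithm's random bits, and consider its run in which every answer is $1/2$. Apply a union bound to the queries and the output of that run. Unless their number is exponential in $k$, with probability $1-o(1)$ this is the true run, and its output has value $1/2$. ∎

## References

[1] V. Cohen-Addad, T. d'Orsi, A. Gupta, G. Guruganesh, E. Lee, R. Paes Leme, D. Panigrahi, M. R. Pittu, J. Schneider, and D. P. Woodruff, "Combinatorial optimization using comparison oracles," arXiv:2511.15142.

[2] J. Fox and D. P. Woodruff, "Symmetric submodular minimization from comparisons," arXiv:2610.10518.

[3] M. L. Fisher, G. L. Nemhauser, and L. A. Wolsey, "An analysis of approximations for maximizing submodular set functions—II," *Math. Programming Study*, vol. 8, 1978.

[4] N. Buchbinder, M. Feldman, Y. Filmus, and M. Garg, "Online submodular maximization: Beating 1/2 made simple," arXiv:1807.05529.

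[5] G. Calinescu, C. Chekuri, M. Pál, and J. Vondrák, "Maximizing a monotone submodular function subject to a matroid constraint," *SIAM J. Comput.*, vol. 40, 2011.

[6] G. L. Nemhauser and L. A. Wolsey, "Best algorithms for approximating the maximum of a submodular set function," *Math. Oper. Res.*, vol. 3, 1978.

[7] J. Vondrák, "Symmetry and approximability of submodular maximization problems," *SIAM J. Comput.*, vol. 42, 2013.

[8] Y. Filmus and J. Ward, "A tight combinatorial algorithm for submodular maximization subject to a matroid constraint," arXiv:1204.4526.

[9] "The origin matters: Optimal approximation for monotone submodular maximization with feasible queries," arXiv:2612.41940.

[10] A. Ganz Rozenman, A. Kulik, R. Schwartz, and M. Singh, "A Poisson process for submodular maximization," 2026.

[11] "Submodular maximization with comparison oracle: Continuous greedy without values," arXiv:2612.48037.

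[12] N. Buchbinder, M. Feldman, J. Naor, and R. Schwartz, "Submodular maximization with cardinality constraints," in *Proc. SODA*, 2014.

[13] N. Buchbinder, M. Feldman, and R. Schwartz, "Comparing apples and oranges: Query trade-off in submodular maximization," *Math. Oper. Res.*, vol. 42, 2017.

[14] L. Birgé, "Estimating a density under order restrictions: Nonasymptotic minimax risk," *Ann. Statist.*, vol. 15, 1987.

[15] H. Hassani, A. Karbasi, A. Mokhtari, and Z. Shen, "Stochastic conditional gradient++: (Non)convex minimization and continuous submodular maximization," *SIAM J. Optim.*, vol. 30, 2020.

[16] R. A. Brualdi, "Comments on bases in dependence structures," *Bull. Austral. Math. Soc.*, vol. 1, 1969.
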